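\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\FF}{\mathbb F}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\Tr}{\mathrm{Tr}}\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\ch}{\mathrm{ch}}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Epsilon Constants and Euler Characteristics\\ for Arbitrary Finite Group Actions\\ on Varieties over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

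\begin{abstract}
Let a finite group act on a smooth proper variety over $\FF_p$. We express the $p$-adic valuations of all associated epsilon constants through equivariant Euler characteristics of coherent sheaves, with no hypothesis on the ramification or the dimension. This extends the theorem of Chinburg on tame actions and that of Fischbacher-Weitz and K\"ock on weakly ramified covers of curves, and it solves a problem posed by the latter authors. We also write every epsilon constant, up to a root of unity, as an explicit product of Gauss sums and a power of $\sqrt p$.

\medskip\noindent
Mathematics Subject Classification: 14G10 (Primary); 11R33, 11R58, 14C40, 14F20 (Secondary).

\noindent
Keywords and Phrases: wild ramification; epsilon constant; equivariant Euler characteristic; fixed point formula.
\end{abstract}

\section*{Introduction}

The constant in the functional equation of an L-function over a finite field is a determinant of Frobenius. A basic question of geometric Galois-module theory is how much of this constant is visible in coherent cohomology. We show that, for a finite group acting on a smooth proper variety, it is visible up to a root of unity, however wild the action is.

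Let $X$ be a smooth proper scheme of pure dimension over $\FF_p$, let a finite group $G$ act on $X$, and put $\bar X:=X\times_{\FF_p}\bar\FF_p$. We do not require $\bar X$ to be connected, so varieties over any finite field are included. Fix a prime $\ell\neq p$ and identify the abstract fields $\bar\QQ_\ell$ and $\bar\QQ_p$. The {\em epsilon constant} of a $\bar\QQ_p$-representation $V$ of $G$ is
\begin{equation}\label{eps}
\varepsilon(V):=\prod_i\det\bigl(-F\mid (H^i(\bar X,\bar\QQ_\ell)\otimes V)^G\bigr)^{(-1)^{i+1}},
\end{equation}
where $F$ is the geometric Frobenius. Following \cite{FK}, we define the {\em epsilon representation} $E(G,X)\in K_0(\bar\QQ_p[G])_\QQ$ by
\[\langle E(G,X),V\rangle=-v_p(\varepsilon(V))\quad\text{for all }V.\]

For tame actions on projective varieties, Chinburg \cite{Ch} identified $E(G,X)$ with a de Rham Euler characteristic. For weakly ramified covers of curves, Fischbacher-Weitz and K\"ock \cite[Theorem 4.2]{FK} identified it with the Euler characteristic of a line bundle, corrected by a permutation representation. Both results use coherent sheaves whose cohomology is a perfect complex over $\bar\FF_p[G]$, so that the Euler characteristic lifts to characteristic zero. For general covers of curves, \cite[Theorem 5.2]{FK} describes only the reduction of $E(G,X)$ modulo $p$, and \cite[Problem 5.4]{FK} asks for a description of $E(G,X)$ itself by global geometric invariants.

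We solve this problem in all dimensions, using a different way of lifting Euler characteristics. Let $u\in G$ be a $p$-element with centraliser $C_G(u)$, and let $\Gamma_u$ and $\Delta$ be its graph and the diagonal in $\bar X\times\bar X$. The sheaves
\[\Omega^j_u:=\mathcal{T}or_j^{\bar X\times\bar X}(\cO_\Delta,\cO_{\Gamma_u})\]
are coherent $C_G(u)$-sheaves on $\Delta=\bar X$. For $u=1$ they are the sheaves $\Omega^j_{\bar X}$ of differential forms. For a $G$-vector bundle $\cE$ on $\bar X$ we put
\[\chi_u(\cE):=\sum_{i,j}(-1)^{i+j}\bigl[H^i(\bar X,\Omega^j_u\otimes\cE)\bigr]\in K_0(C_G(u),\bar\FF_p).\]
In Section~\ref{Euler} we show that these classes fit together. There is a unique virtual representation $\tilde\chi(\cE)\in K_0(\bar\QQ_p[G])$ such that, for every $u$, the function $s\mapsto\tilde\chi(\cE)(su)$ on the $p$-regular elements of $C_G(u)$ is the Brauer character of $\chi_u(\cE)$. It is additive in $\cE$.

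Let $n$ be the prime-to-$p$ part of $|G|$. Let $\psi^a$ be the $a^{\rm th}$ Adams operation on the Grothendieck group of $G$-vector bundles, with $\psi^0$ the rank. Our main result is the following.

\begin{thm*}[General strong formula]
For all $X$ and $G$ as above,
\begin{equation}\label{strong}
E(G,X)=\sum_{a=0}^{n-1}\Bigl(\frac12-\frac an\Bigr)\,\tilde\chi(\psi^a\Omega^1_{\bar X})\quad\text{in}\quad K_0(\bar\QQ_p[G])_\QQ .
\end{equation}
\end{thm*}

In Section~\ref{Special} we recover the formulas of \cite{Ch} and \cite{FK} from (\ref{strong}). We also give the exact correction to the latter for an arbitrary cover of curves; it vanishes if and only if the cover is weakly ramified.

We prove (\ref{strong}) by computing the characters of both sides. For $\zeta\in\bar\FF_p^\times$, with Teichm\"uller lift $\hat\zeta$, put
\[\phi(\zeta):=\frac1{1-\hat\zeta}\quad\text{if }\zeta\ne1,\qquad \phi(1):=\frac12 .\]
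Write $g\in G$ as $g=su$, where $s$ and $u$ are powers of $g$, the order of $s$ is prime to $p$, and $u$ is a $p$-element. The fixed locus $\bar X^s$ is smooth. For a connected component $Z$ of it, let $\zeta_{Z,1},\dots,\zeta_{Z,\dim X}$ be the eigenvalues of $s$ on $\Omega^1_{\bar X}|_Z$. If $uZ=Z$, let $L_Z(u)$ be the intersection number of the graph of $u|_Z$ with the diagonal of $Z\times Z$.

\begin{thm*}[Fixed point formula]
For every $g=su\in G$,
\begin{equation}\label{fixed}
E(G,X)(g)=\sum_{Z\in\pi_0(\bar X^s),\ uZ=Z}L_Z(u)\sum_{j=1}^{\dim X}\phi(\zeta_{Z,j}).
\end{equation}
\end{thm*}

The epsilon constants themselves can be recovered from (\ref{strong}). Let $o$ be an orbit of multiplication by $p$ on $\ZZ/n\ZZ$. Choose $a\in o$, put $q:=p^{|o|}$, and define
\[\tau_o:=\sum_{x\in\FF_q^\times}\hat x^{-a(q-1)/n}\,\zeta_p^{\Tr_{\FF_q/\FF_p}(x)},\qquad
m_o(V):=\langle\tilde\chi(\psi^a\Omega^1_{\bar X}),V\rangle\in\ZZ,\]
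where $\zeta_p$ is a fixed primitive $p^{\rm th}$ root of unity. Neither number depends on the choice of $a$.

\begin{thm*}[Gauss sum formula]
Up to a root of unity,
\begin{equation}\label{gauss}
\varepsilon(V)=\prod_o\bigl(\tau_o\,p^{-|o|/2}\bigr)^{m_o(V)}.
\end{equation}
In particular, $\mathrm{lcm}(2,p-1)\cdot E(G,X)$ belongs to $K_0(\bar\QQ_p[G])$.
\end{thm*}

For curves, the last assertion is due to K\"ock and Marmora \cite[Theorem A.2]{FK}. Their examples show that the factor $\mathrm{lcm}(2,p-1)$ is optimal.

Most of the work goes into (\ref{fixed}). If $u=1$ and $X$ is projective, it can be deduced from \cite{Ch}, and if $s=1$ it follows from Poincar\'e duality. For curves it could also be extracted from the local computations in the appendix to \cite{FK}. The difficulty lies with elements of mixed order in dimension at least two.

After blowing up $\bar X^s$, we have to evaluate the contribution of the complement $U$ of a divisor containing all fixed points of $s$. If $U$ carries an invertible eigenfunction of $g$ with eigenvalue different from $1$, Laumon's product formula applies, and all wild local factors cancel in the trace of $g$ (Section~\ref{Twist}). The remaining terms depend only on tame nearby cycles. On a normal crossings model they turn out to be independent of the function used to define them (Section~\ref{ACampo}). Because of this independence we can produce an eigenfunction on an alteration and carry the result back to $X$ (Section~\ref{Computing}).

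Several ingredients come from earlier work. Determinants of Frobenius are computed from Laumon's formula and tame monodromy in \cite{DeLo}. The induction through equivariant alterations follows the pattern of \cite{Vi} and \cite{IZ}. For curves, our local terms are essentially the refined Artin characters of Chai and Kappen \cite{CK}. An analogous problem for periods in characteristic zero is treated in \cite{Fr}. For tame epsilon constants in higher dimension see also \cite{CEPT} and \cite{Sa}. For arbitrary $\ell$-adic sheaves there are the twist formula of \cite{UYZ} and the product formulas of Guignard \cite{Gu} and Takeuchi \cite{Ta}. The local factors in these product formulas are defined by Galois actions on vanishing cycles, whereas the right-hand sides of (\ref{strong}) and (\ref{fixed}) involve only coherent sheaves and intersection numbers.

\medskip
{\bf Notations.} We put $k:=\bar\FF_p$ and $\Lambda:=\bar\QQ_p\cong\bar\QQ_\ell$, with $v_p(p)=1$. For $x,y\in\Lambda^\times$ we write $x\sim y$ if $x/y$ is a root of unity. The fractional part of a real number $x$ is $\{x\}$. We identify elements of $K_0(\Lambda[G])_\QQ$ with their characters. The Grothendieck groups of all, and of all projective, finitely generated $k[G]$-modules are $K_0(G,k)$ and $K_0(k[G])$. The Brauer trace of $s$ on $M$ is $\Br(s\mid M)$.

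A {\em variety} is a reduced separated scheme of finite type over $k$, and $H^i_c$ denotes $\ell$-adic cohomology with compact supports and coefficients in $\Lambda$. An automorphism $g$ acts on functions, differentials and cohomology by $(g^{-1})^*$; when we mean the pull-back we write $g^*$. The notation $g=su$ is used for every automorphism $g$ of finite order.

\section{A Twisting Formula on the Multiplicative Group}\label{Twist}

In this section we extend the epsilon representation to arbitrary varieties. We then compute it from tame monodromy when the variety carries a suitable eigenfunction.

Let $T$ be a variety with an automorphism $g$ of finite order, and choose a model of $(T,g)$ over a finite field $\FF_q$. For $\lambda\in\QQ$, let $H^i_c(T)_\lambda$ be the sum of the generalised eigenspaces of the geometric Frobenius whose eigenvalues have valuation $\lambda\,v_p(q)$. This space does not change when $\FF_q$ is enlarged, so it is independent of the model. We put
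\[E_T(g):=\sum_{i,\lambda}(-1)^i\lambda\,\Tr(g^*\mid H^i_c(T)_\lambda),\qquad
L_T(g):=\sum_i(-1)^i\,\Tr(g^*\mid H^i_c(T)).\]
As $g\mapsto\Tr(g^*\mid H^i_c(T)_\lambda)$ is the character of the dual of $H^i_c(T)_\lambda$, definition (\ref{eps}) gives
\begin{equation}\label{EE}
E(G,X)(g)=E_{\bar X}(g).
\end{equation}
For smooth proper $T$, the Lefschetz trace formula identifies $L_T(g)$ with the intersection number used in the introduction.

\begin{lem}\label{formal}
Let $C$ stand for $E$ or $L$.
\begin{enumerate}
\item[(a)] If $T'\subset T$ is open and $g$-stable, then $C_T(g)=C_{T'}(g)+C_{T\setminus T'}(g)$.
\item[(b)] If $g$ stabilises no connected component of $T$, then $C_T(g)=0$.
\item[(c)] Let $\pi:T'\to T$ be a finite surjective morphism whose fibres are the orbits of a finite group $N\subset\mathrm{Aut}(T')$. Let $g'$ be an automorphism of $T'$ of finite order which normalises $N$ and satisfies $\pi g'=g\pi$. Then $C_T(g)=|N|^{-1}\sum_{\nu\in N}C_{T'}(g'\nu)$.
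\item[(d)] $L_T(g)$ is an integer and equals $L_{T^s}(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the excision sequence. In (b), the map $g^*$ permutes the summands of a direct sum and fixes none of them. Part (c) follows from $\Lambda=(\pi_*\Lambda)^N$, which is checked on stalks. Part (d) is \cite[Theorem 3.2 and Proposition 3.3]{DL}.
\end{proof}

Let $I$ be the absolute Galois group of $k((t))$ and $P$ its wild inertia subgroup. For $m$ prime to $p$, let $\theta_m:I\to\Lambda^\times$ send $\sigma$ to the Teichm\"uller lift of $\sigma(t^{1/m})/t^{1/m}$. Every character of $I/P$ of finite order has the form $\theta_m^a$, and we put
\[b(\theta_m^a):=\frac1r\sum_{i=0}^{r-1}\Bigl\{\frac{ap^i}{m}\Bigr\},\qquad\text{where } p^r\equiv1\pmod m .\]
Let $\bar\phi(\zeta)$ be the mean of $\phi$ over the set $\{\zeta,\zeta^p,\zeta^{p^2},\dots\}$. We have $\sum_{a=0}^{m-1}az^a=m/(z-1)$ whenever $z^m=1\neq z$. Hence, for $\zeta\in\mu_m(k)$,
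\begin{align}
\sum_{a=0}^{m-1}\Bigl(\frac12-\frac am\Bigr)\hat\zeta^a&=\phi(\zeta),\label{bern}\\
\sum_{a=0}^{m-1}b(\theta_m^a)\,\hat\zeta^a&=-\bar\phi(\zeta)\qquad\text{if }\zeta\ne1.\label{bernbar}
\end{align}

Let $W$ be an $\ell$-adic representation of $I$ with a commuting automorphism $g^*$. For a character $\theta$ of $I/P$ of finite order, let $W_\theta$ be the generalised $\theta$-eigenspace in $W^P$. We define
\[b(W;g):=\sum_\theta b(\theta)\,\Tr(g^*\mid W_\theta),\qquad b(W):=b(W;\mathrm{id}).\]
These numbers are additive in exact sequences, and we extend them to complexes by taking alternating sums over cohomology. For a sheaf or complex $\cF$ on $\GG_m$, we write $\cF_{(0)}$ and $\cF_{(\infty)}$ for its generic stalk, viewed as a representation of the inertia group at $0$ and at $\infty$. At $\infty$ we use the uniformiser $1/t$.

For a constructible $\Lambda$-sheaf $\cF$ on $\GG_m$ over $\FF_q$, put
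\[\delta(\cF):=\frac1{v_p(q)}\sum_i(-1)^i\,v_p\bigl(\det(F\mid H^i_c(\GG_{m,k},\cF))\bigr).\]

\begin{lem}\label{twist}
Let $\cK$ be a tamely ramified lisse sheaf of rank one and finite order on $\GG_m$ over $\FF_q$. Then the number
\[A(\cF):=\delta(\cF)+b(\cF_{(0)})+b(\cF_{(\infty)})\]
satisfies $A(\cF\otimes\cK)=A(\cF)$.
\end{lem}

\begin{proof}
Enlarging $\FF_q$ changes none of the terms. By Grothendieck's monodromy theorem, inertia acts through a finite quotient on each composition factor of the local Galois representations of $\cF$ at $0$ and $\infty$. We may therefore assume that each such factor $W$ is either a tame character or satisfies $W^P=0$.

Laumon's product formula \cite[Th\'eor\`eme 3.2.1.1]{Lau}, applied to the extension by zero of $\cF$ to $\PP^1$ and to the form $dt/t$, reads
\[\det(-F\mid R\Gamma_c(\GG_{m,k},\cF))^{-1}=q^{\mathrm{rk}\,\cF}\prod_{x\in|\PP^1|}\varepsilon_x(\cF,dt/t).\]
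The left-hand side has valuation $-\delta(\cF)v_p(q)$. We examine how the right-hand side changes when $\cF$ is tensored with $\cK$.

At $x\ne0,\infty$ the sheaf $\cK$ is unramified. The local factor is then multiplied by a power of the Frobenius eigenvalue of $\cK$ at $x$ \cite[(3.1.5.6)]{Lau}, which is a root of unity.

At $x=0,\infty$ the local factor is the product of Deligne's constants $\varepsilon_0(W)$ over the composition factors $W$. If $W^P=0$, there is an element $\gamma$ of the local field such that $\varepsilon_0(W\otimes\kappa)=\kappa(\gamma)\varepsilon_0(W)$ for every tame character $\kappa$ \cite[Th\'eor\`eme 4.6]{DH}. So this factor, too, changes by a root of unity. If $W$ is a tame character $\theta$, then, since $dt/t$ has a simple pole, $\varepsilon_0(\theta)$ is a constant independent of $\theta$ times a Gauss sum $\sum_{y\in\FF_q^\times}\theta^{-1}(y)\zeta_p^{\pm\Tr(y)}$ \cite[5.10]{De}. By Stickelberger's theorem in the form \cite[Theorem 1.3]{FK}, this sum has valuation $b(\theta|_I)\,v_p(q)$.

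Thus $-\delta(\cF)$ and $b(\cF_{(0)})+b(\cF_{(\infty)})$ change by the same amount.
\end{proof}

\begin{prop}\label{eigen}
Let $f:T\to\GG_m$ satisfy $g^*f=\xi f$, where $\xi\in k^\times$ has order $m>1$. Put $t:=f^m$ and $K:=Rt_!\Lambda$. Then
\[E_T(g)=-b(K_{(0)};g)-b(K_{(\infty)};g).\]
\end{prop}

\begin{proof}
Choose a field $\FF_q$ over which all the data are defined. As $t$ is invariant, $g^*$ acts on $\cF^i:=R^it_!\Lambda$. Let $\cF^i_\alpha$ be the eigensheaf with eigenvalue $\alpha$. By the Leray spectral sequence,
\[E_T(g)+b(K_{(0)};g)+b(K_{(\infty)};g)=\sum_i(-1)^i\sum_\alpha\alpha\,A(\cF^i_\alpha).\]
Let $[m]$ be the $m^{\rm th}$ power map of $\GG_m$. Then $\cF^i=[m]_*R^if_!\Lambda$ is a module over the algebra $[m]_*\Lambda$. This structure is compatible with $g^*$, if we let $g$ act on the source of $[m]$ by multiplication by $\xi$. The $\hat\xi$-eigensheaf $\cK$ of $[m]_*\Lambda$ is tame, of rank one and of order $m$, and it is locally generated by a unit of the algebra. Multiplication therefore gives isomorphisms $\cF^i_\alpha\otimes\cK\cong\cF^i_{\alpha\hat\xi}$.

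By Lemma~\ref{twist}, the sum $\sum_\alpha\alpha A(\cF^i_\alpha)$ is unchanged when multiplied by $\hat\xi\neq1$. Hence it is zero.
\end{proof}

\section{An Equivariant Variant of A'Campo's Formula}\label{ACampo}

We now evaluate the invariant $b$ on nearby cycles along a divisor with normal crossings. For the underlying non-equivariant formula in characteristic $p$, see \cite[\S2]{Ni}.

Let $M$ be a smooth variety with an automorphism $g=su$ of finite order. A divisor $B\subset M$ is called {\em $g$-strict} if it is a $g$-stable strict normal crossings divisor and each of its irreducible components $B_i$ is equal to, or disjoint from, each translate $g^aB_i$. We fix such a divisor and assume that
\[M^s\subset B.\]
Let $j:U:=M\setminus B\to M$ be the inclusion. For $\zeta\in k^\times$, let $B(\zeta)$ be the locally closed set of smooth points of $B$ that are fixed by $s$ and at which $s$ acts by $\zeta$ on the conormal line of $B$. The set $B(1)$ is empty, because at any fixed point $x$ we have $(T_xM)^s=T_x(M^s)\subset T_xB$. For a $g$-stable locally closed subset $S\subset M$ we put
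\[\beta_B(S;g):=\sum_{\zeta\ne1}\bar\phi(\zeta)\,L_{S\cap B(\zeta)}(u).\]

\begin{prop}\label{acampo}
Let $t$ be a $g$-invariant regular function on $M$ which is invertible on $U$, and let $R\Psi_t$ be its nearby cycles functor at $0$. For every $g$-stable locally closed subset $S\subset t^{-1}(0)$,
\[b\bigl(R\Gamma_c(S,R\Psi_t\,j_!\Lambda);g\bigr)=-\beta_B(S;g).\]
In particular, the left-hand side does not depend on $t$.
\end{prop}

\begin{proof}
Taking $P$-invariants is exact, so we may replace $R\Psi_t$ by the tame nearby cycles $R\Psi^{\rm tame}$. Write $\mathrm{div}(t)=\sum m_iB_i$ with $m_i\geq0$. For a set $J$ of indices, let $B_J^\circ$ be the set of points lying on exactly those $B_i$ with $i\in J$.

Both sides of the formula are additive in $S$. The strata $B_J^\circ$ that are not $g$-stable contribute zero to both, as in Lemma~\ref{formal}(b). So we may assume that $\emptyset\neq S\subset B_J^\circ$. Then $g$ stabilises every $B_i$ with $i\in J$, because $B$ is $g$-strict.

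We use Grothendieck's computation of tame nearby cycles \cite[Exp.~I, 3.3]{SGA7}, omitting Tate twists. Suppose that $m_i>0$ for all $i\in J$, and let $m$ be the prime-to-$p$ part of their greatest common divisor. The stalks of $R^0\Psi^{\rm tame}\Lambda$ on $B_J^\circ$ are then the regular representation of the quotient $\mu_m$ of $I$. Moreover, cup product with the Kummer classes of local equations of the $B_i$ gives isomorphisms
\begin{equation}\label{sga}
R^0\Psi^{\rm tame}\Lambda\otimes\textstyle\bigwedge^hQ\;\cong\;R^h\Psi^{\rm tame}\Lambda\quad\text{on }B_J^\circ,\qquad Q:=\Lambda^J/\Lambda\cdot(m_i)_{i\in J}.
\end{equation}
The Kummer classes do not depend on the local equations, since units have roots of all $\ell$-power orders in a strictly henselian local ring. They are therefore fixed by $g$, as well as by $I$. We distinguish three cases.

{\em Case 1: the set $J_0:=\{i\in J:m_i=0\}$ is not empty.} As $t$ vanishes on $S$, we have $|J|\ge2$, so the right-hand side is zero. Near $S$ and away from $t^{-1}(0)$, the sheaf $j_!\Lambda$ is resolved by the constant sheaves on the smooth varieties $\bigcap_{i\in J'}B_i$, for $J'\subset J_0$. On each of these varieties, $t$ has a normal crossings divisor with the same multiplicities $m_i$, $i\in J\setminus J_0$. By the description above, the restriction maps between their tame nearby cycles are isomorphisms on $S$. Hence $R\Psi^{\rm tame}j_!\Lambda$ vanishes on $S$.

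{\em Case 2: $J_0=\emptyset$ and $|J|\geq2$.} The right-hand side is again zero. Since $I$ and $g$ act trivially on $Q$, formula (\ref{sga}) shows that the left-hand side is a multiple of $\sum_h(-1)^h\binom{|J|-1}{h}=0$.

{\em Case 3: $J=\{i\}$.} Write $m_i=p^rm$ with $m$ prime to $p$. Locally $t=wx^{m_i}$, where $x$ is an equation of $B_i$ and $w$ is a unit. Near $S$, the normalisation of the cover of $M$ obtained by adjoining $t^{1/m}$ is given by
\[z^m=w,\qquad z:=t^{1/m}/x^{p^r}.\]
It restricts to a $\mu_m$-torsor $\rho:\tilde S\to S$, on which $\eta\in\mu_m(k)$ acts with $\eta^*z=\eta z$. We have $R\Psi^{\rm tame}\Lambda|_S=\rho_*\Lambda$. Here $\sigma\in I$ acts as $\eta^*$, where $\hat\eta=\theta_m(\sigma)$, and $g$ acts through its lift fixing $t^{1/m}$. This lift commutes with $\mu_m$. The trace of $g^*$ on the $\theta_m^a$-part of $R\Gamma_c(S,\rho_*\Lambda)$ is therefore
\begin{equation}\label{part}
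\frac1m\sum_{\eta}\hat\eta^{-a}L_{\tilde S}(g\eta)=\frac1m\sum_\eta\hat\eta^{-a}L_{\tilde S^{s\eta}}(u),
\end{equation}
by Lemma~\ref{formal}(d).

Put $S_\zeta:=S\cap B(\zeta)$. At a point of $S_\zeta$ the unit $s^*x/x$ takes the value $\zeta^{-1}$. Hence $\zeta^m=1$, because $t$ is invariant, and $s^*z=\zeta^{p^r}z$ on the fibre of $\rho$. It follows that $\tilde S^{s\eta}=\rho^{-1}(S_\zeta)$, where $\zeta$ is determined by $\eta=\zeta^{-p^r}$. As $\mu_m$ acts freely on $\tilde S$, parts (c) and (d) of Lemma~\ref{formal} give $L_{\rho^{-1}(S_\zeta)}(u)=m\,L_{S_\zeta}(u)$. So (\ref{part}) equals $\sum_{\zeta\neq1}\hat\zeta^{ap^r}L_{S_\zeta}(u)$.

We multiply by $b(\theta_m^a)$ and sum over $a$. By (\ref{bernbar}), the result is $-\sum_{\zeta\neq1}\bar\phi(\zeta^{p^r})L_{S_\zeta}(u)$. This is $-\beta_B(S;g)$, since $\bar\phi(\zeta^{p^r})=\bar\phi(\zeta)$.
\end{proof}

\begin{cor}\label{pencil}
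Suppose that $M$ is proper and that there is a morphism $f:M\to\PP^1$ with $f(U)\subset\GG_m$ and $g^*f=\xi f$ for some $\xi\in k^\times\setminus\{1\}$. Then $E_U(g)=\beta_B(M;g)$.
\end{cor}

\begin{proof}
Define $t$ and $K$ as in Proposition~\ref{eigen}, with $T=U$. Proper base change gives $K_{(0)}=R\Gamma(f^{-1}(0),R\Psi_tj_!\Lambda)$, and similarly at $\infty$ with $1/t$ in place of $t$. We apply Proposition~\ref{acampo} to $M\setminus f^{-1}(\infty)$ and to $M\setminus f^{-1}(0)$, and obtain from Proposition~\ref{eigen} that
\[E_U(g)=\beta_B(f^{-1}(0);g)+\beta_B(f^{-1}(\infty);g).\]
The order of $\xi$ is prime to $p$, so $s^*f=\xi f$. Hence these two fibres contain $M^s$.
\end{proof}

\section{Computing the Epsilon Representation}\label{Computing}

In this section we prove the fixed point formula. The main step is to remove the function $f$ from the hypotheses of Corollary~\ref{pencil}.

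We need the following form of de Jong's theorem \cite[Theorem 7.3]{dJ}. Let $\bar T$ be an irreducible proper variety, $H\subset\mathrm{Aut}(\bar T)$ a finite group, and $T\subset\bar T$ a dense $H$-stable open subset. Then there are a smooth projective irreducible variety $M_1$, a finite group $H_1\subset\mathrm{Aut}(M_1)$ with a surjection onto $H$, and an equivariant alteration $\pi:M_1\to\bar T$ with two properties. First, $\pi^{-1}(\bar T\setminus T)$ is a $\gamma$-strict divisor for all $\gamma\in H_1$. Second, the extension $k(M_1)^{H_1}/k(T)^H$ is purely inseparable.

If $N$ denotes the kernel of $H_1\to H$, then $k(M_1)^N=k(M_1)^{H_1}k(T)$ is purely inseparable over $k(T)$. So over a dense $H$-stable open subset of $T$, the map $\pi$ is finite and its fibres are the orbits of $N$.

\begin{prop}\label{open}
Let $M$ be a smooth proper variety with an automorphism $g=su$ of finite order. Let $B$ be a $g$-strict divisor containing $M^s$, and put $U:=M\setminus B$. Then $E_U(g)=\beta_B(M;g)$.
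\end{prop}

\begin{proof}
{\em Step 1: local equations.} We partition $M^s$ into finitely many $g$-stable locally closed subsets $S$, each of one of the following two kinds.
\begin{enumerate}
\item[(i)] $S$ lies in a $g$-stable open subset $O\subset M$ carrying a $g$-invariant regular function $t$ with zero set $B\cap O$.
\item[(ii)] $g$ stabilises no connected component of $S$.
\end{enumerate}
By noetherian induction, it suffices to find a non-empty open subset of one of these kinds in each non-empty closed $g$-stable set $Y\subset M^s$. Let $Y_0$ be an irreducible component of $Y$. If $gY_0\ne Y_0$, take the points of $\bigcup_ag^aY_0$ that lie on only one irreducible component of $Y$; this set is of kind (ii). If $gY_0=Y_0$, choose a neighbourhood of the generic point of $Y_0$ on which $B$ has an equation $x$. Let $O$ be the intersection of the translates of this neighbourhood, and let $t$ be the product of the translates of $x$. Then $Y\cap O$ is of kind (i).

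Let $(S_i,O_i,t_i)$ be the pieces of kind (i).

\smallskip
{\em Step 2: a more general claim.} Consider triples $(T,\gamma,h)$, where $T$ is a variety, $\gamma$ is an automorphism of $T$ of finite order, and $h:T\to M$ is a morphism with $h(T)\subset U$ and $h\gamma=gh$. The pair $(\gamma,g)$ acts on the complexes below, and we put
\[D_T(\gamma):=E_T(\gamma)+\sum_i b\bigl(R\Gamma_c(S_i,R\Psi_{t_i}(Rh_!\Lambda|_{O_i}));\gamma\bigr).\]
We claim that $D_T(\gamma)=0$ for every such triple.

For $T=U$ and $\gamma=g$, the claim and Proposition~\ref{acampo} give $E_U(g)=\sum_i\beta_B(S_i;g)$. The pieces of kind (ii) contribute nothing to $\beta_B(M;g)$, by Lemma~\ref{formal}(b). So the claim implies the proposition.

Parts (a), (b) and (c) of Lemma~\ref{formal} also hold for $D$. Indeed, the excision triangle, the direct sum decomposition and the identity $\Lambda=(\pi_*\Lambda)^N$ used there are statements about sheaves on $T$, and they are preserved by the functors $Rh_!$, $R\Psi_{t_i}$ and $R\Gamma_c$.

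\smallskip
{\em Step 3: reduction to normal crossings.} We prove the claim by induction on $\dim T$, starting with the empty variety. By (a) and the induction hypothesis, $D_T(\gamma)$ is unchanged when $T$ is replaced by a dense $\gamma$-stable open subset. Using (b) as well, we may assume that $T$ is irreducible and affine.

The prime-to-$p$ part of $\gamma$ lies over $s$ and so has no fixed point on $T$. In particular its order $m$ is greater than $1$. Choose $\xi\in k^\times$ of order $m$. The norm of $\xi$ in the cyclic extension $k(T)/k(T)^{\langle\gamma\rangle}$ is $1$, so by Hilbert's Theorem 90 there is $f\in k(T)^\times$ with $\gamma^*f=\xi f$. After shrinking $T$ we may assume that $f$ is a unit.

Choose an equivariant projective compactification $T_0$ of $T$, and let $\bar T$ be the closure of the graph of $(h,f)$ in $T_0\times M\times\PP^1$. Apply de Jong's theorem to $T\subset\bar T$ and $H=\langle\gamma\rangle$. Put $U_1:=\pi^{-1}(T)$ and $B':=M_1\setminus U_1$. By (a), (c) and the induction hypothesis, $D_T(\gamma)$ is the mean of the numbers $D_{U_1}(\gamma_1)$, where $\gamma_1\in H_1$ runs over the lifts of $\gamma$. It remains to show that each of these numbers is zero.

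\smallskip
{\em Step 4: comparing two computations on $M_1$.} The maps $h$ and $f$ induce morphisms $h_1:M_1\to M$ and $f_1:M_1\to\PP^1$ with $h_1\gamma_1=gh_1$ and $\gamma_1^*f_1=\xi f_1$. The fixed locus of the prime-to-$p$ part of $\gamma_1$ lies in $h_1^{-1}(M^s)$, which is contained in $B'$. Corollary~\ref{pencil}, applied to $f_1$, gives
\[E_{U_1}(\gamma_1)=\beta_{B'}(M_1;\gamma_1)=\sum_i\beta_{B'}(h_1^{-1}S_i;\gamma_1).\]
The second equality holds because $\gamma_1$ stabilises no connected subset lying over a piece of kind (ii).

On the other hand, let $j_1:U_1\to M_1$ be the inclusion. Since $h_1$ is proper,
\[R\Gamma_c(S_i,R\Psi_{t_i}R(h_1j_1)_!\Lambda)=R\Gamma_c(h_1^{-1}S_i,R\Psi_{t_i\circ h_1}\,j_{1!}\Lambda).\]
The function $t_i\circ h_1$ on $h_1^{-1}O_i$ is $\gamma_1$-invariant and invertible outside $B'$. By Proposition~\ref{acampo}, the value of $b(\,\cdot\,;\gamma_1)$ on this complex is $-\beta_{B'}(h_1^{-1}S_i;\gamma_1)$. Summing over $i$ gives $D_{U_1}(\gamma_1)=0$.
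\end{proof}

To treat the fixed locus itself, we recall some standard properties of epsilon constants.

\begin{lem}\label{galois}
Let a finite group act on a smooth proper scheme of pure dimension over $\FF_q$, and define $\varepsilon(V)$ as in (\ref{eps}), relative to $\FF_q$.
\begin{enumerate}
\item[(a)] $\varepsilon(V)$ lies in the field of character values of $V$, and $\varepsilon(\sigma V)=\sigma(\varepsilon(V))$ for all $\sigma\in\mathrm{Aut}(\Lambda)$.
\item[(b)] $\varepsilon(V)$ is a unit at every finite place not above $p$.
\item[(c)] $\varepsilon(V)\varepsilon(V^*)$ is an integral power of $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the rational function $\prod_i\det(1-yF\mid(H^i\otimes V)^G)^{(-1)^{i+1}}$ of $y$. Its leading coefficient at $y=\infty$ is $\varepsilon(V)$. By the Lefschetz trace formula its logarithm is
\[\sum_{r\ge1}\frac{y^r}{r\,|G|}\sum_{g\in G}\Tr(g\mid V)\,\#\mathrm{Fix}(g^{-1}F^r).\]
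This proves (a). It also shows that $\varepsilon(V)$ may be computed with any $\ell\neq p$ and any embedding of the field of character values into $\bar\QQ_\ell$. Since $F$ preserves a lattice in $\ell$-adic cohomology, (b) follows. Part (c) follows from Poincar\'e duality.
\end{proof}

\begin{lem}\label{pelement}
Let $Z$ be a connected smooth proper variety with an automorphism $u$ of $p$-power order. Then $E_Z(u)=\frac12\dim Z\cdot L_Z(u)$.
\end{lem}

\begin{proof}
Choose a model over a finite field, and let $\theta$ be a character of $\langle u\rangle$. By Lemma~\ref{galois}(a), $\varepsilon(\theta)$ and $\varepsilon(\theta^{-1})$ are conjugate elements of a field $\QQ(\mu_{p^r})$. This field has only one place above $p$, so they have the same valuation. Hence $E_Z(u)=E_Z(u^{-1})$.

By Poincar\'e duality, $H^i(Z)_\lambda$ is dual to $H^{2\dim Z-i}(Z)_{\dim Z-\lambda}$ as a representation of $\langle u\rangle$. Hence $E_Z(u)+E_Z(u^{-1})=\dim Z\cdot L_Z(u)$.
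\end{proof}

We return to the scheme $X$ of the introduction. For $g=su\in G$ and $\zeta\in k^\times$, define the integer
\[N_g(\zeta):=\sum_{Z\in\pi_0(\bar X^s),\ uZ=Z}L_Z(u)\cdot\#\{j:\zeta_{Z,j}=\zeta\}.\]
Conjugation by the Frobenius automorphism of $k/\FF_p$ permutes the components $Z$, preserves the numbers $L_Z(u)$, and raises the eigenvalues to the $p^{\rm th}$ power. Therefore
\begin{equation}\label{frob}
N_g(\zeta^p)=N_g(\zeta).
\end{equation}

\begin{thm}\label{fixedthm}
Formula (\ref{fixed}) holds; that is, $E(G,X)(g)=\sum_\zeta N_g(\zeta)\phi(\zeta)$ for all $g\in G$.
\end{thm}

\begin{proof}
Put $U:=\bar X\setminus\bar X^s$. By (\ref{EE}) and Lemma~\ref{formal}(a),
\[E(G,X)(g)=E_{\bar X^s}(u)+E_U(g).\]
On a component $Z$, the eigenvalue $1$ has multiplicity $\dim Z$. So Lemmas~\ref{formal}(b) and~\ref{pelement} give $E_{\bar X^s}(u)=N_g(1)\phi(1)$.

Discard the components of $\bar X$ on which $s$ is the identity, and let $M$ be the blow-up of the remaining variety along the fixed locus of $s$. The exceptional divisor $B$ is smooth, hence $g$-strict. It contains $M^s$, and its complement is $U$.

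The points of $B$ are the lines in the normal bundle of the fixed locus, and the conormal line of $B$ at such a point is the dual of that line. So the part of $B(\zeta)$ over $Z$ is the projectivisation of an eigenbundle of $s$. For $\zeta\neq1$ this eigenbundle has rank $\#\{j:\zeta_{Z,j}=\zeta\}$. Since $u$ fixes the class $c_1(\cO(1))$, the projective bundle theorem gives $L_{B(\zeta)}(u)=N_g(\zeta)$. By Proposition~\ref{open} and (\ref{frob}),
\[E_U(g)=\sum_{\zeta\ne1}N_g(\zeta)\bar\phi(\zeta)=\sum_{\zeta\neq1}N_g(\zeta)\phi(\zeta).\qedhere\]
\end{proof}

\section{Lifting Coherent Euler Characteristics}\label{Euler}

In this section we compute the classes $\chi_u(\cE)$ defined in the introduction and construct $\tilde\chi(\cE)$. Let $\cE$ be a $G$-vector bundle on $\bar X$. For a component $Z$ of $\bar X^s$, we write $\Br(s\mid\cE_Z)$ for the Brauer trace of $s$ on the fibre of $\cE$ at any point of $Z$.

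We use the Lefschetz--Riemann--Roch formula (see \cite{Do}; for proper varieties, combine \cite{Th} with Hirzebruch--Riemann--Roch). It states that, for a virtual $\langle s\rangle$-vector bundle $\kappa$ on $\bar X$,
\begin{equation}\label{lrr}
\Br(s\mid\chi(\bar X,\kappa))=\sum_{Z\in\pi_0(\bar X^s)}\int_Z\frac{\ch_s(\kappa|_Z)}{\ch_s(\lambda_{-1}\cN|_Z)}\,\mathrm{td}(Z).
\end{equation}
Here $\cN$ is the conormal bundle of $\bar X^s$ and $\lambda_{-1}\cN=\sum_j(-1)^j[\bigwedge^j\cN]$. For a bundle $\cF$ with eigenbundles $\cF_\zeta$, we put $\ch_s(\cF):=\sum_\zeta\hat\zeta\,\ch(\cF_\zeta)$.

\begin{prop}\label{chiu}
For every $p$-element $u\in G$ and every $p$-regular $s\in C_G(u)$,
\begin{equation}\label{chiformula}
\Br(s\mid\chi_u(\cE))=\sum_{Z\in\pi_0(\bar X^s),\ uZ=Z}L_Z(u)\,\Br(s\mid\cE_Z).
\end{equation}
\end{prop}

\begin{proof}
We apply (\ref{lrr}) to $\kappa_u\cdot[\cE]$, where $\kappa_u:=\sum_j(-1)^j[\Omega_u^j]=\Delta^*[\cO_{\Gamma_u}]$. Put $Y:=\bar X^s$, and let $\Gamma'\subset Y\times Y$ be the graph of $u|_Y$.

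As $\Gamma_u$ is flat over the first factor, the pull-back of $[\cO_{\Gamma_u}]$ to $Y\times\bar X$ is $[\cO_{\Gamma'}]$. By the self-intersection formula for $Y\times Y\subset Y\times\bar X$, its further pull-back to $Y\times Y$ is $[\cO_{\Gamma'}]\cdot\mathrm{pr}_2^*\lambda_{-1}\cN$. Hence
\[\kappa_u|_Y=\Delta_Y^*[\cO_{\Gamma'}]\cdot\lambda_{-1}\cN,\]
and $s$ acts trivially on the first factor. The term of (\ref{lrr}) belonging to $Z$ is thus
\[\int_Z\Delta_Z^*\ch(\cO_{\Gamma'})\cdot\ch_s(\cE|_Z)\cdot\mathrm{td}(Z).\]
If $uZ\ne Z$, then $\Gamma'$ does not meet $Z\times Z$ and the term is zero. If $uZ=Z$, then on $Z\times Z$ the class $\ch(\cO_{\Gamma'})$ is $[\Gamma']$ plus classes of codimension greater than $\dim Z$. So $\Delta_Z^*\ch(\cO_{\Gamma'})$ is a zero-cycle of degree $L_Z(u)$, and the term equals $L_Z(u)\Br(s\mid\cE_Z)$.
\end{proof}

We define $\tilde\chi(\cE)(su)$ to be the common value of the two sides of (\ref{chiformula}). This is a class function on $G$, and it is additive in $\cE$.

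\begin{prop}\label{integral}
The function $\tilde\chi(\cE)$ is a virtual character of $G$.
\end{prop}

\begin{proof}
The construction is compatible with restriction to subgroups. By Brauer's characterisation of characters \cite[\S11.1]{Se2} we may assume that $G$ is nilpotent. Then $G=G_p\times G'$, where $G_p$ is a $p$-group and $|G'|$ is prime to $p$.

Let $H\subset G'$ be a subgroup and $\rho$ a character of $H$. Let $S(H,\rho)$ be the set of points of $\bar X$ whose stabiliser in $G'$ is $H$ and at which the fibre of $\cE$ has Brauer character $\rho$. These sets are locally closed and $G_p$-stable, and they partition $\bar X$. Extend $\rho$ by zero to $G'$. By parts (a) and (b) of Lemma~\ref{formal},
\[\tilde\chi(\cE)(su)=\sum_{(H,\rho)}L_{S(H,\rho)}(u)\,\rho(s)\qquad(s\in G',\ u\in G_p).\]

Fix a pair $(H,\rho)$, put $S:=S(H,\rho)$, and let $N\subset G'$ be the stabiliser of the pair under conjugation. For $y\in N$, Lemma~\ref{formal}(d) shows that $L_S(yu)$ equals $L_S(u)$ if $y\in H$ and is zero otherwise. Hence
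\[\omega(u):=\frac{|H|}{|N|}L_S(u)=\frac1{|N|}\sum_{y\in N}L_S(yu)\]
is the trace of $u^*$ on $\sum_i(-1)^i[H^i_c(S)^N]$. In particular $\omega$ is a virtual character of $G_p$. The conjugates of $(H,\rho)$ together contribute
\[\frac1{|N|}\sum_{y\in G'}L_S(u)\,\rho(y^{-1}sy)=\omega(u)\cdot(\Ind_H^{G'}\rho)(s),\]
which is a virtual character of $G_p\times G'$.
\end{proof}

\section{The Main Theorem}\label{Main}

We now combine the two preceding sections to prove the remaining statements of the introduction.

\begin{thm}\label{main}
Let a finite group $G$ act on a smooth proper scheme $X$ of pure dimension over $\FF_p$, and let $n$ be the prime-to-$p$ part of $|G|$. Then
\[E(G,X)=\sum_{a=0}^{n-1}\Bigl(\frac12-\frac an\Bigr)\,\tilde\chi(\psi^a\Omega^1_{\bar X}).\]
\end{thm}

\begin{proof}
We have $\Br(s\mid(\psi^a\Omega^1_{\bar X})_Z)=\sum_j\hat\zeta_{Z,j}^{\,a}$. So Proposition~\ref{chiu} gives
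\begin{equation}\label{adams}
\tilde\chi(\psi^a\Omega^1_{\bar X})(g)=\sum_{\zeta\in\mu_n(k)}N_g(\zeta)\,\hat\zeta^a .
\end{equation}
By (\ref{bern}), the right-hand side of the theorem takes the value $\sum_\zeta N_g(\zeta)\phi(\zeta)$ at $g$. By Theorem~\ref{fixedthm}, so does the left-hand side.
\end{proof}

\begin{thm}\label{gaussthm}
Formula (\ref{gauss}) holds up to a root of unity, and $\mathrm{lcm}(2,p-1)\cdot E(G,X)$ is a virtual character.
\end{thm}

\begin{proof}
Put $m_a(V):=\langle\tilde\chi(\psi^a\Omega^1_{\bar X}),V\rangle$. This is an integer by Proposition~\ref{integral}. By (\ref{adams}) and (\ref{frob}), it depends only on the orbit $o$ of $a$ in $\ZZ/n\ZZ$. Let $\varepsilon'(V)$ be the right-hand side of (\ref{gauss}), and put $\alpha(V):=\varepsilon(V)/\varepsilon'(V)$. This number lies in a cyclotomic field.

Stickelberger's theorem states that $v_p(\tau_o)=\sum_{a\in o}\{a/n\}$, and that this number lies in $\frac1{p-1}\ZZ$. Hence, by Theorem~\ref{main},
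\[v_p(\varepsilon'(V))=\sum_{a=0}^{n-1}\Bigl(\frac an-\frac12\Bigr)m_a(V)=v_p(\varepsilon(V)).\]
The left-hand side lies in $\frac1{p-1}\ZZ+\frac12\ZZ$, which proves the second assertion. We also see that $v_p(\alpha(V))=0$ for every $V$.

Let $\sigma\in\mathrm{Aut}(\Lambda)$ act on $\mu_n(\Lambda)$ as the $c^{\rm th}$ power. Then $\sigma(\tau_o)\sim\tau_{co}$, and $m_{ca}(\sigma V)=m_a(V)$ by (\ref{adams}). Together with Lemma~\ref{galois}(a), this gives $\sigma(\alpha(V))\sim\alpha(\sigma V)$. So $\alpha(V)$ is a unit at all places above $p$.

Each $\tau_o$ is an algebraic integer whose product with its complex conjugate is a power of $p$. By Lemma~\ref{galois}(b), $\alpha(V)$ is therefore a unit at all other finite places too. By Lemma~\ref{galois}(a) and (c), the product of $\alpha(V)$ with its complex conjugate is a power of $p$; being a unit, it equals $1$. Thus $\alpha(V)$ is an algebraic integer all of whose conjugates have absolute value $1$. By Kronecker's theorem it is a root of unity.
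\end{proof}

\begin{rmk}
No formula in terms of the $G$-variety $\bar X$ can determine the root of unity. For $G=\mathrm{Gal}(\FF_{p^m}/\FF_p)$, the $G$-schemes $\mathrm{Spec}\,\FF_{p^m}$ and $G\times\mathrm{Spec}\,\FF_p$ become isomorphic over $k$. Yet their epsilon constants at a faithful character differ by a primitive $m^{\rm th}$ root of unity.
\end{rmk}

\section{Tame Actions and Covers of Curves}\label{Special}

We finally compare Theorem~\ref{main} with the earlier formulas. Let $c:K_0(k[G])\to K_0(G,k)$, $d:K_0(\Lambda[G])\to K_0(G,k)$ and $e:K_0(k[G])\to K_0(\Lambda[G])$ be the maps of the $cde$-triangle \cite[\S\S15--18]{Se2}. After tensoring with $\QQ$, the map $c$ is bijective. The character of $e(c^{-1}x)$ equals the Brauer character of $x$ on $p$-regular elements and is zero elsewhere. We write $\chi(G,\bar X,\cE)\in K_0(G,k)$ for the usual equivariant Euler characteristic.

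For projective $X$, the following corollary is Chinburg's formula \cite{Ch}, together with the consequence that is drawn from it for curves in \cite[Theorem 5.2]{FK}.

\begin{cor}\label{tame}
Put $\Xi:=\sum_j(-1)^j(\dim X-j)\,\chi(G,\bar X,\Omega^j_{\bar X})$. Then $d(E(G,X))=\Xi$. If all stabilisers of closed points of $\bar X$ have order prime to $p$, then $E(G,X)=e(c^{-1}\Xi)$.
\end{cor}

\begin{proof}
For a bundle $\cF$ of rank $r$, put $w(\cF):=\sum_j(-1)^j(r-j)[\bigwedge^j\cF]$. If $\cF$ is a sum of line bundles $x_i$, then $w(\cF)=\sum_i\prod_{h\neq i}(1-x_h)$. On a component $Z$ of $\bar X^s$ we therefore have
\[w(\Omega^1_{\bar X})|_Z=w(\Omega^1_Z)\,\lambda_{-1}\cN+w(\cN)\,\lambda_{-1}\Omega^1_Z.\]
In (\ref{lrr}), the first summand contributes $\sum_j(-1)^j(\dim Z-j)\chi(Z,\Omega_Z^j)$. By Serre duality this is $\frac12\dim Z\cdot L_Z(1)$. Since $\ch(\lambda_{-1}\Omega^1_Z)$ is a zero-cycle of degree $L_Z(1)$, the second summand contributes $L_Z(1)\sum_{\zeta_{Z,j}\ne1}\phi(\zeta_{Z,j})$. Comparison with (\ref{fixed}) proves the first assertion.

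Under the hypothesis on stabilisers, a $p$-element $u\neq1$ has no fixed points. So (\ref{fixed}) vanishes at all $p$-singular elements, and the second assertion follows.
\end{proof}

Now let $X$ be an irreducible curve on which $G$ acts faithfully, fixing the field of constants. Put $\bar Y:=\bar X/G$. For $x\in\bar X$, let $G_x\supset G_{x,1}\supset G_{x,2}\supset\cdots$ be the ramification groups, and let $\chi_x:G_x\to k^\times$ be the character on the cotangent line. For $1\neq g\in G_x$, put $i_x(g):=\mathrm{ord}_x(g\varpi-\varpi)$, where $\varpi$ is a uniformiser at $x$. The cover is {\em weakly ramified} if all $G_{x,2}$ are trivial.

Let $\bar X^{\rm w}$ be the reduced divisor of the points $x$ with $G_{x,1}\ne1$, and let $\bar Y^{\rm w}$ be its image in $\bar Y$. For each $y\in\bar Y$ choose a point $\tilde y$ above it. We put
\[\psi(G,\bar X):=c^{-1}\chi\bigl(G,\bar X,\cO_{\bar X}(-\bar X^{\rm w})\bigr)\in K_0(k[G])_\QQ .\]
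For weakly ramified covers this is the class with the same name in \cite{FK}. Finally, define a class function $\omega_x$ on $G_x$ by
\[\omega_x(g):=\begin{cases}1&\text{if $g$ is $p$-regular,}\\ i_x(g)/2&\text{if }1\ne g\in G_{x,1},\\ \phi(\chi_x(g))&\text{otherwise.}\end{cases}\]

\begin{cor}\label{curves}
For every such cover, with arbitrary ramification,
\[E(G,X)=e(\psi(G,\bar X))+\sum_{y\in\bar Y^{\rm w}}\Ind_{G_{\tilde y}}^G(\omega_{\tilde y}).\]
The formula of \cite[Theorem 4.2]{FK}, which has the trivial character in place of each $\omega_{\tilde y}$, holds if and only if the cover is weakly ramified.
\end{cor}

\begin{proof}
The value of the sum at $g$ is $\sum\omega_x(g)$, taken over the points $x\in\bar X^{\rm w}$ fixed by $g$. If $g$ is $p$-regular, this is the Brauer trace of $g$ on $H^0(\cO_{\bar X}/\cO_{\bar X}(-\bar X^{\rm w}))$. The formula at $g$ then follows from Corollary~\ref{tame}, in which $\Xi=\chi(G,\bar X,\cO_{\bar X})$.

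Let $g=su$ with $u\ne1$. Then $e(\psi(G,\bar X))$ vanishes at $g$, and all fixed points of $g$ lie in $\bar X^{\rm w}$. If $s=1$, formula (\ref{fixed}) gives $E(G,X)(g)=\frac12L_{\bar X}(g)=\frac12\sum_{gx=x}i_x(g)$. If $s\ne1$, the set $\bar X^s$ is finite and (\ref{fixed}) gives $E(G,X)(g)=\sum_{gx=x}\phi(\chi_x(g))$. This proves the formula.

Suppose that the cover is weakly ramified. Then $i_x=2$ on $G_{x,1}\setminus\{1\}$. Moreover, no non-trivial $p$-regular element of $G_x$ commutes with a non-trivial element of $G_{x,1}$ \cite[IV, \S2, Proposition 9]{Se1}. Hence $\omega_x=1$ for all $x$.

Conversely, let $1\neq g\in G_{x,2}$. Then $\omega_x(g)>1$, and $\omega_{x'}(g)\geq1$ at every other fixed point $x'$ of $g$. So the formula with trivial characters fails at $g$.
\end{proof}

\begin{rmk}
Put $e_y:=[G_{\tilde y}:G_{\tilde y,1}]$. By (\ref{fixed}) and (\ref{bern}), the epsilon representation of a curve can also be written as
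\[E(G,X)=\frac12\sum_i(-1)^i[H^i(\bar X,\Lambda)]+\sum_{y\in\bar Y}\sum_{a=1}^{e_y-1}\Bigl(\frac12-\frac a{e_y}\Bigr)\Ind_{G_{\tilde y}}^G(\hat\chi_{\tilde y}^{\,a}).\]
If the first term is expanded in Artin characters, the local term at $y$ becomes the negative of the induced refined Artin character of \cite[\S3.2]{CK}, except that the tame character used there is a $p$-power of $\chi_{\tilde y}$.
\end{rmk}

\end{document}
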